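# Sharp False Alarm Bounds for Detecting Directionality with the Monogenic Signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The monogenic signal yields a simple test of whether an $N\times N$ image patch varies in only one direction. Olhede, Ramírez and Schreier bounded the false alarm probability of this test at threshold $1-\eta$ by a quantity of order $1/(N\lambda_l\eta)$, where $\lambda_l$ is the lower cutoff frequency, and asked for a tighter bound. For Gaussian fields we prove a bound that decays exponentially in $N\lambda_l\eta$ and holds for every patch size, direction and bandpass spectrum. For bands that end below the Nyquist frequency we also determine the exact worst-case exponent. For small $\lambda_l$ it is asymptotic to $\pi z_0^2N\lambda_l\eta/\sqrt2$, where $z_0$ is the first zero of the Bessel function $J_0$. Finally, we show that stationarity alone does not allow any threshold that tends to one uniformly over bandpass fields.

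## I. Introduction

An estimate of orientation is meaningful only if the image actually has one. The monogenic signal [2] provides a normalized measure of how close a patch is to being one-dimensional, and the coherency index of [3] is a deterministic version of this measure. To use it in a detector, we must know how far below one it can fall for a truly unidirectional field. It does fall, because the Riesz transforms of a finite patch are computed periodically, and the mismatch between opposite edges creates spurious directions.

Olhede, Ramírez and Schreier studied this effect for stationary bandpass fields. Their main result [1, Theorem 2] states that the estimated measure $\hat{\mathcal U}$ satisfies

$$
P(\hat{\mathcal U}\le 1-\eta)\le \frac1{N\eta}\left[\frac{4}{\pi^2\lambda_l}-\frac49\lambda_l+\frac13-\frac4{\pi^2}\right]. \tag{1}
$$

It is obtained from Markov's inequality and a large-$N$ approximation of the mean, averaged over the direction. The margin $\eta$ needed for level $\epsilon$ therefore grows like $1/\epsilon$. We are not aware of a later improvement of (1). The Riesz coherency of Gaussian fields is studied at the population level in [4]. Large deviations of Gaussian quadratic forms are well understood for a fixed spectral density [5], [6], but a detector must hold its level for an unknown spectrum, and the worst spectrum changes with $N$.

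In this paper we show that for Gaussian fields the correct margin is of order $\log(1/\epsilon)/(N\lambda_l)$, and we find the optimal constant for small $\epsilon$. Section II fixes the notation. Section III states the results and derives the upper bounds, and Section IV compares the thresholds numerically. The longer proofs are in the appendices.

## II. Preliminaries

### A. Measure of unidirectionality

Let $B=\{0,\dots,N-1\}^2$. For a patch $f$ on $B$, let

$$
\hat f(\xi)=N^{-1}\sum_{x\in B}f(x)e^{-2\pi i\xi\cdot x}
$$

be its unitary DFT, with frequencies represented in $[-1/2,1/2]^2$. In each coordinate, either sign may be used for the Nyquist frequency. By Parseval's identity, the Gram matrix of the two periodic Riesz transforms is

$$
\mathbf J=\sum_{\xi\ne0}\frac{\xi\xi^T}{|\xi|^2}\,|\hat f(\xi)|^2 .
$$

The measure of [1] is $\hat{\mathcal U}=2\lambda_{\max}(\hat{\mathbf R})/\hat r_{\tilde m\tilde m}(0)-1$. Here $N^2\hat{\mathbf R}=(\|f\|_2^2-\operatorname{tr}\mathbf J)I+2\mathbf J$ and $N^2\hat r_{\tilde m\tilde m}(0)=\|f\|_2^2+\operatorname{tr}\mathbf J$. Hence

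$$
U_2:=1-\hat{\mathcal U}=\frac{4\lambda_{\min}(\mathbf J)}{\|f\|_2^2+\operatorname{tr}\mathbf J}. \tag{2}
$$

### B. The null hypothesis

Fix $0<\lambda_l<\lambda_h\le1/2$. A unidirectional bandpass field has the form $f(x)=u(n\cdot x)$. Here $n$ is a unit vector, and $u$ is a real, zero-mean, stationary process whose spectral measure $\mu\neq0$ is supported in $\{\lambda_l\le|\lambda|\le\lambda_h\}$. The measure need not have a density. We study

$$
P_N(\eta)=\sup P(\hat{\mathcal U}\le1-\eta),
$$

where the supremum runs over all directions and all *Gaussian* processes of this kind.

By conditioning, upper bounds on $P_N$ also hold for mixtures in which the direction, the spectrum and the amplitude are random. Since $\hat{\mathcal U}$ is scale invariant, they cover plane waves with uniform random phase as well.

## III. Test for unidirectionality

### A. Determining the threshold

Our first result involves no approximation.

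**Theorem 1.** *Let $K=8/\sin(\pi\lambda_l)$ if $\lambda_l+\lambda_h\le1/2$, and $K=16/\sin(\pi\lambda_l)+64$ otherwise. For all $N$ and $\eta\in(0,1]$ such that $t=N\eta/K>1$,*

$$
P_N(\eta)\le\sqrt t\,e^{(1-t)/2}. \tag{3}
$$

A detector of level $\epsilon$ thus solves $t-\log t=1+2\log(1/\epsilon)$ for $t>1$, and rejects unidirectionality when $\hat{\mathcal U}\le1-Kt/N$.

To state the optimal constants, let $\lambda_h<1/2$ and $n_1,n_2\ge0$. Define

$$
g_1(\lambda,n)=\int_{-1/2}^{1/2}\frac{n_2^2}{s^2+\lambda^2n_2^2}\;\frac{(s-\lambda n_1)^2}{4\sin^2\pi(s-\lambda n_1)}\,ds ,
$$

and define $g_2$ by exchanging $n_1$ and $n_2$. With maxima taken over such unit vectors $n$ and over $\lambda\in[\lambda_l,\lambda_h]$, put

$$
\Gamma=\max_{n,\lambda}\frac{n_1g_1+n_2g_2}{n_1+n_2},\qquad
K_-=8\max_{n,\lambda}(g_1+g_2),\qquad
K_+=8\max_n\Big(\max_\lambda g_1+\max_\lambda g_2\Big).
$$

The second factor in the integrand is $1/(4\pi^2)+O((s-\lambda n_1)^2)$, and $n_2^2(s-\lambda n_1)^2\le s^2+\lambda^2n_2^2$. Therefore $g_1=n_2/(4\pi\lambda)+O(1)$, which gives

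$$
8\Gamma=\frac{\sqrt2}{\pi\lambda_l}+O(1),\qquad K_\pm=\frac{2\sqrt2}{\pi\lambda_l}+O(1). \tag{4}
$$

The constants in these remainders depend only on $\lambda_h$. Let $z_0=2.4048\ldots$ be the first positive zero of $J_0$. The following is our main result.

**Theorem 2.** *Let $\lambda_h<1/2$. If $\eta\to0$ and $N\eta\to\infty$, at any rates, then*

$$
\log P_N(\eta)=-(1+o(1))\,\frac{z_0^2}{8\Gamma}\,N\eta . \tag{5}
$$

*Consequently, as $\epsilon\to0$ with $\log(1/\epsilon)=o(N)$, the smallest margin that guarantees level $\epsilon$ is asymptotic to $8\Gamma\log(1/\epsilon)/(z_0^2N)$.*

By (4), the exponent is about $12.85\,N\lambda_l\eta$ for small $\lambda_l$. In particular, the exponent in Theorem 1 has the correct order in all three parameters. The next result treats bounded $N\eta$.

**Theorem 3.** *Let $\lambda_h<1/2$. For every $t>1$,*

$$
\limsup_{N\to\infty}P_N(K_+t/N)\le\sqrt t\,e^{(1-t)/2}.
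$$

*For every $0<c<K_-$, we have $P_N(c/N)=1$ for all large $N$.*

Thus, to leading order in $1/\lambda_l$, the best asymptotic constant in a bound of the form (3) is $2\sqrt2/(\pi\lambda_l)$. Our last result shows that some distributional assumption is necessary.

**Theorem 4.** *For any band and any sequence $\eta_N\to0$, there are bounded, strictly stationary, unidirectional bandpass fields $f_N$ whose $N\times N$ patches satisfy $P(\hat{\mathcal U}\le1-\eta_N)\to1$. The direction may be any fixed one off the axes, or uniformly random.*

Taking $\eta_N=N^{-1/2}$ shows that (1) cannot hold as a finite-sample inequality for all stationary bandpass fields. This does not exclude reading (1) as an approximation for one fixed field.

### B. Relationship with earlier techniques

Edge mismatch is known to produce a cross-shaped artifact in the DFT [7], and integrals close to $g_1,g_2$ appear in the plane wave calculation of [1]. Regularized norms that give estimates uniform over spectral measures are used in [8].

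We combine such a norm with two classical tools: the concavity of the block entropy of a stationary sequence [9], and the use of a triangular form to measure departure from normality [10]. The extremal fields are built from the polynomials that solve Chebyshev's first moment problem [11, §7.72]. For related sharp inequalities involving Bessel functions, see [13].

### C. Derivations

By the symmetries of the square we may assume $n_1\ge n_2\ge0$. For upper bounds we may also assume $n_2>0$ and $\mu=\sum_{k=1}^d\mu_k\delta_{\omega_k}$, with distinct $\omega_k$ and $\mu_k>0$. Indeed, every admissible Gaussian patch is a limit in distribution of such patches, and $U_2$ is continuous away from $f=0$. So $P_N(\eta)$ is at most the supremum over these models at any smaller margin.

Let $q(\xi)=(n_2\xi_1-n_1\xi_2)^2/|\xi|^2$, with $q(0)=1$, and let $Q(f)=\sum_\xi q(\xi)|\hat f(\xi)|^2$. Testing $\mathbf J$ on the direction orthogonal to $n$ gives $\lambda_{\min}(\mathbf J)\le Q(f)-|\hat f(0)|^2$. By (2),

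$$
U_2\ge\eta\quad\Longrightarrow\quad Q(f)\ge\tfrac\eta2\|f\|_2^2. \tag{6}
$$

For $\xi\neq0$, the number $|\omega|\sqrt{q(\xi)}$ is the distance from $\omega n$ to the line $\mathbb R\xi$. Hence, for every $\xi$ and every $\omega$ in the band,

$$
q(\xi)\le\min\{1,\;|\xi-\omega n|^2/\lambda_l^2\}. \tag{7}
$$

**A regularized norm.** Let $\mathcal K$ be the space of functions $h(y)=\sum_kc_ke^{2\pi i\omega_ky}$, with $\|h\|_\mu^2=\sum_k|c_k|^2/\mu_k$. The process $u$ is a standard Gaussian vector in the real-valued part of this space. For a finite positive measure $v$ on the line, set

$$
\|h\|_v^2=\|h\|_\mu^2+\int|h|^2\,dv .
$$

Let $G_v$ be the matrix of this form in an orthonormal basis for $\|\cdot\|_\mu$, and let $\Phi(v)=\log\det G_v$. The function $\Phi$ is increasing, concave and translation invariant. Its increments

$$
\Phi(v+v')-\Phi(v)=\int_0^1\operatorname{tr}\big[G_{v+sv'}^{-1}(G_{v'}-I)\big]\,ds
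$$

decrease as $v$ increases.

For a finite set $S$ of pixels, write $v_S=\sum_{x\in S}\delta_{n\cdot x}$. From now on $\mathcal K$ carries the norm $\|\cdot\|=\|\cdot\|_{v_B}$, and we put

$$
\Phi=\Phi(v_B),\qquad \kappa=\Phi/N .
$$

Rescaling $\mu$ leaves the law of $U_2$ unchanged and lets us give $\Phi$ any positive value. If $B$ is built column by column, the increments decrease. So removing the first or last $m$ columns lowers $\Phi$ by at most $m\kappa$, and adding one column raises it by at most $\kappa$. The same holds for rows.

Let $(Eh)(x)=h(n\cdot x)$ for $x\in B$, and define the positive semidefinite operator $\mathbf Q$ on $\mathcal K$ by $\langle\mathbf Qh,h\rangle=Q(Eh)$. Let $\mathbf X$ be the real part of the matrix of $2\mathbf Q/\eta$ in a real orthonormal basis. Then $\operatorname{tr}\mathbf X=2\operatorname{tr}\mathbf Q/\eta$ and $\|\mathbf X\|\le2\|\mathbf Q\|/\eta$. If $\|\mathbf X\|<1$, then (6) and a Gaussian integral give

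$$
P(U_2\ge\eta)\le\mathbb E\exp\Big(\frac{Q(f)}\eta-\frac{\|f\|_2^2}2\Big)=e^{-\Phi/2}\det(I-\mathbf X)^{-1/2}. \tag{8}
$$

Theorem 1 will follow from a bound on the trace of $\mathbf Q$, and the upper bound in Theorem 2 from a sharp bound on its norm.

**The trace.** Apply Gram–Schmidt to the exponentials to obtain an orthonormal basis $e_1,\dots,e_d$ of $\mathcal K$. Define $\Omega e_k=\omega_ke_k$. In this basis the translation $\tau_yh=h(\cdot+y)$ is upper triangular, with diagonal part $\Lambda_y=e^{2\pi iy\Omega}$. Let $Z_j$ be the cyclic shift that replaces $x_j$ by $x_j+1 \bmod N$, and let $\|\cdot\|_F$ denote the Frobenius norm.

**Lemma 1.** *For $j=1,2$ and all integers $m\ge0$, we have $\|Z_j^mE-E\Lambda_{mn_j}\|_F^2\le4m\kappa$.*

*Proof.* Let $B'=\{x\in B:x_j<N-m\}$, and let $e_k'$ be the Gram–Schmidt basis for $\|\cdot\|_{v_{B'}}$. The change of basis is triangular. Its diagonal entries $c_k=\langle e_k,e_k'\rangle_{v_{B'}}>0$ therefore satisfy

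$$
\prod_k c_k^2=e^{\Phi(v_{B'})-\Phi}\ge e^{-m\kappa}.
$$

In $\ell^2(B)\oplus(\mathcal K,\|\cdot\|_\mu)$ consider the three unit vectors

$$
(Ee_k,\,e_k),\qquad e^{-2\pi imn_j\omega_k}(Z_j^mEe_k,\,\tau_{mn_j}e_k),\qquad (1_{B'}Ee_k',\,e_k').
$$

The first has inner product $c_k$ with the third. So does the second, because $Z_j^mE=E\tau_{mn_j}$ on $B'$, and because $e^{-2\pi imn_j\omega_k}\tau_{mn_j}e_k-e_k$ lies in the span of the first $k-1$ exponentials. The first two vectors are thus at distance at most $2\sqrt{1-c_k^2}$. Summing over $k$ gives the bound $4\sum(1-c_k^2)\le-4\sum\log c_k^2\le4m\kappa$. ∎

Write $|s|_{\mathbb T}$ for the distance from $s$ to the integers. For $0<\delta\le1/2$, let

$$
\psi_\delta(s)=\frac{2\sin^2\pi s}{\sin^2\pi s+\sin^2\pi\delta}\ \ge\ \min\{1,\;|s|_{\mathbb T}^2/\delta^2\}.
$$

With $\sinh b=\sin\pi\delta$, the Poisson kernel gives $\psi_\delta(s)=\sum_{m\ge1}a_m|1-e^{2\pi ims}|^2$, where $a_m=2e^{-2bm}\tanh b$. Moreover, $\sum ma_m=1/\sinh 2b\le1/(2\sin\pi\delta)$. By Parseval's identity, every linear map $Y$ from $\mathcal K$ to periodic arrays with $\|Z_j^mY-Y\Lambda_{mn_j}\|_F^2\le cm$ for all $m$ satisfies

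$$
\sum_{k,\xi}\psi_\delta(\xi_j-n_j\omega_k)\,|\widehat{Ye_k}(\xi)|^2\le\frac{c}{2\sin\pi\delta}. \tag{9}
$$

**Lemma 2.** $\operatorname{tr}\mathbf Q\le K\kappa/2$.

*Proof.* We have $\operatorname{tr}\mathbf Q=\sum_{k,\xi}q(\xi)|\widehat{Ee_k}(\xi)|^2$. Put $\zeta=\xi-\omega_kn$. If $\lambda_l+\lambda_h\le1/2$, then $|\zeta_j|\le1-\lambda_l$, so (7) gives $q(\xi)\le\sum_j\psi_{\lambda_l}(\zeta_j)$. Now apply (9) with $Y=E$ and $c=4\kappa$.

In general, obtain $\xi'$ from $\xi$ by changing the sign of each coordinate with $|\zeta_j|>1/2$. Then $|\xi_j'-\omega_kn_j|\le|\zeta_j|_{\mathbb T}$ for both $j$. A sign is changed only if $|\zeta_j|_{\mathbb T}\ge\delta_j:=(1-n_j)/2$, and the sign changes alter $\sqrt q$ by at most $2n_1n_2$. Applying (7) to $\xi'$ gives

$$
q(\xi)\le2\sum_j\psi_{\lambda_l}(\zeta_j)+8n_1^2n_2^2\sum_j\psi_{\delta_j}(\zeta_j).
$$

Since $\sin\pi\delta_j\ge(1-n_j^2)/2$, inequality (9) yields $\operatorname{tr}\mathbf Q\le2\kappa\,(4/\sin\pi\lambda_l+16)$. ∎

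*Proof of Theorem 1.* Choose $\Phi=t-1$. Lemma 2 gives $\operatorname{tr}\mathbf X\le1-1/t$, so $\det(I-\mathbf X)\ge1-\operatorname{tr}\mathbf X\ge1/t$. Insert this in (8). ∎

**The norm.** From here on $\lambda_h<1/2$, except in Appendix F. We work along sequences with $N\to\infty$ and $\kappa\to0$. Passing to subsequences, we assume that $n\to n^\circ$ and that any chosen frequency $\omega$ converges. The letter $C$ denotes constants that do not change along the sequence.

Let $T=N(n_1+n_2)$. The image of area measure on $[0,N]^2$ under $x\mapsto n\cdot x$ has density

$$
w(y)=\frac{\min\{y,\,T-y,\,Nn_2\}}{n_1n_2}\ \ge\ \min\{y,T-y\},\qquad0\le y\le T.
$$

The jumps between opposite edges are the sequences

$$
\Delta_1h(r)=h(n_2r)-h(n_2r+n_1N),\qquad\Delta_2h(r)=h(n_1r)-h(n_1r+n_2N),\qquad0\le r<N.
$$

We call $h(y)=e^{2\pi i\omega y}A(y)$, with $\omega$ in the band, a *wave packet* if on $[0,T]$

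$$
|A|\le C\kappa,\qquad|A'|\le C\kappa^2,\qquad\int w|A|^2\le C,\qquad\int w|A'|^2\le C\kappa^2. \tag{10}
$$

The next lemma is deterministic, and $\kappa$ may be any positive sequence tending to zero. We write $g_j=g_j(\omega,n)$, which is even in $\omega$, and $\gamma=n_1g_1+n_2g_2$.

**Lemma 3.** *Let $h$ be a wave packet. If $n_2^\circ=0$, assume also that $\|\Delta_1h\|_2^2=O(\kappa)$.*

*(a) We have $Q(Eh)=g_1\|\Delta_1h\|_2^2+g_2\|\Delta_2h\|_2^2+o(\kappa)$.*

*(b) Suppose $\kappa N\to\infty$. If $n_2^\circ=0$, then $Q(Eh)=o(\kappa)$. Otherwise $Q(Eh)=\frac{\gamma}{n_1n_2}\int_0^T|A|^2+o(\kappa)$.*

*(c) If $n_2^\circ>0$ and $\int w|A|^2$ stays away from zero, then the patch $\operatorname{Re}Eh$ has $U_2=2Q(Eh)/\int w|A|^2+o(\kappa)$.*

*Proof.* See Appendix A. ∎

By parts (b) and (c), a large value of $U_2$ requires the envelope to concentrate near a corner of the patch, where $w$ is small. The following inequality limits this concentration. We write $\mathcal L$ for the Laplace transform.

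**Lemma 4.** *Let $b\in L^2(0,\infty)$ satisfy $\|b\|_2^2\le\sigma$, and suppose that $1-\mathcal Lb$ has no zeros in the open right half-plane. If $H\in L^2(0,\infty)$ solves $H(y)=\int_0^\infty b(s)H(y+s)\,ds$, then*

$$
\int_0^\infty|H|^2\,dy\le\frac{4\sigma}{z_0^2}\int_0^\infty y|H|^2\,dy .
$$

*Proof.* See Appendix B. ∎

**Lemma 5.** *Along any sequence of models with $\Phi\to\infty$ and $\kappa\to0$, we have $\limsup\|\mathbf Q\|/\kappa\le2\Gamma/z_0^2$.*

*Proof.* See Appendix C. ∎

*Proof of Theorem 2.* Fix $\delta\in(0,1/2)$. For any sequence of models, choose $\Phi=(1-2\delta)z_0^2N\eta/(4\Gamma)$. By Lemma 5, eventually $\|\mathbf X\|\le1-\delta$. By Lemma 2, $-\log\det(I-\mathbf X)\le\operatorname{tr}\mathbf X/\delta=O(1)$. So (8) gives $\log P(U_2\ge\eta)\le-\Phi/2+O(1)$. Letting $\delta\to0$ proves the upper bound in (5). Appendix D proves the matching lower bound. The statement about margins follows because $P_N$ is monotone. ∎

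Theorems 3 and 4 are proved in Appendices E and F.

## IV. Numerical comparison

The table lists the value of $N\eta$ that each formula requires for $\lambda_l=0.05$ and $\lambda_h\le0.45$.

| Level $\epsilon$ | $0.05$ | $10^{-2}$ | $10^{-3}$ | $10^{-6}$ |
|---|---|---|---|---|
| Formula (1) | 160 | 801 | $8.0\times10^3$ | $8.0\times10^6$ |
| Theorem 1 | 471 | 652 | 905 | 1642 |

The first row is approximate and averages over directions, whereas the second is a guarantee for every Gaussian field in the class. The guaranteed margin is the larger one at the 5% level and the smaller one from the 1% level downward.

## V. Conclusions

For Gaussian unidirectional fields, the false alarm probability of the monogenic test decays exponentially in $N\lambda_l\eta$, uniformly over the spectrum and the direction. We have found the exact exponent, which is attained asymptotically by narrowband fields whose energy gathers in the corners of the patch. Stationarity alone gives no comparable guarantee.

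Some limitations remain. The finite-sample constant in Theorem 1 is not optimal, and it is conservative for small patches. Theorems 2 and 3 exclude bands that reach the Nyquist frequency, and we have not identified the exact rate for a fixed margin $\eta$.

## Appendix A: Proof of Lemma 3

We first record three facts that are also used later. Let $\chi_j=e^{2\pi in_j\omega}$ and $d_j=e^{2\pi i\xi_j}-\chi_j$. Put $\rho_\omega=q/(|d_1|^2+|d_2|^2)$, with $0/0=0$. Since $|\xi_j-n_j\omega|\le1/2+\lambda_h<1$, inequality (7) shows that $\rho_\omega$ is uniformly bounded. On the line $\xi_2=n_2\omega$ it equals the integrand of $g_1$. By bounded convergence, $g_1$ is continuous and

$$
N^{-1}\sum_{\xi_1}\rho_\omega(\xi)-g_1(\omega,n)\to0\quad\text{as }N\to\infty\text{ and }|\xi_2-n_2\omega|_{\mathbb T}\to0. \tag{11}
$$

By compactness this is uniform in $\omega$ and $n$. The analogous statement holds for $g_2$.

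Second, $(Z_jE-E\tau_{n_j})h$ equals $\Delta_jh$ on the line $x_j=N-1$ and vanishes elsewhere. Therefore

$$
d_1\widehat{Eh}(\xi)=N^{-1/2}e^{2\pi i\xi_1}\,\widehat{\Delta_1h}(\xi_2)+\big[E(\tau_{n_1}-\chi_1)h\big]^\wedge(\xi), \tag{12}
$$

and symmetrically for $d_2$. The one-dimensional DFT is also taken to be unitary.

Third, if $y$ lies in an interval $I$, then every $C^1$ function $A$ satisfies

$$
\Big||A(y)|^2-\frac1{|I|}\int_I|A|^2\Big|\le2\int_I|AA'|. \tag{13}
$$

*(a)* Splitting $[0,T]$ at distance $1/\kappa$ from its ends, we get from (10)

$$
\int_0^T|A|^2\le C\kappa,\qquad\int_0^T|A'|^2\le C\kappa^3,\qquad\int_{Y/\kappa}^{T-Y/\kappa}|A|^2\le\frac{C\kappa}Y\quad(Y>0). \tag{14}
$$

At most $1+w(y)$ pixels satisfy $n\cdot x\in(y-n_1,y]$. Indeed, each $x_2$ allows at most one $x_1$, and the possible $x_2$ lie in an interval of length $n_1w(y)$. Hence

$$
\|E(\tau_{n_j}-\chi_j)h\|_2^2\le\int_0^T(1+w)|A'|^2=O(\kappa^2).
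$$

By (13), (14) and the hypothesis, $\|\Delta_jh\|_2^2=O(\kappa)$ for both $j$. Thus (12) gives

$$
q\,|\widehat{Eh}|^2=N^{-1}\rho_\omega(\xi)\big(|\widehat{\Delta_1h}(\xi_2)|^2+|\widehat{\Delta_2h}(\xi_1)|^2\big) \tag{15}
$$

up to an error whose $\ell^1$ norm is $o(\kappa)$. Regarding $\Delta_1h$ as a periodic sequence in $x_2$, we also have

$$
\|(Z_2-\chi_2)\Delta_1h\|_2^2\le C\int_0^T|A'|^2+C\sup|A|^2=O(\kappa^2).
$$

So all but $o(\kappa)$ of the energy of $\widehat{\Delta_1h}$ lies within $o(1)$ of $n_2\omega$, and likewise for $\Delta_2$. Summing (15) and using (11) proves (a).

*(b)* Let $n_2^\circ>0$. By (13) and (14), each term of $\Delta_1h$ carries all but $o(\kappa)$ of its energy near one end, the first at $r=o(N)$ and the second at $r=N-o(N)$. Their inner product is therefore $o(\kappa)$, and $\|\Delta_1h\|_2^2=n_2^{-1}\int_0^T|A|^2+o(\kappa)$. The same holds for $\Delta_2$ with $n_1^{-1}$. Now use (a).

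If $n_2^\circ=0$, then $\kappa w\to\infty$ uniformly on $[Y/\kappa,T-Y/\kappa]$ for every $Y>0$. So $\int_0^T|A|^2\le CY\kappa+o(\kappa)$. As $Y$ is arbitrary, (13) gives $\|\Delta_2h\|_2^2=o(\kappa)$. Since also $g_1\to0$, the claim follows from (a).

*(c)* Here $w$ is uniformly Lipschitz. Comparing each pixel with its unit cell and using the pixel count above gives

$$
\Big|\|Eh\|_2^2-\int w|A|^2\Big|\le C\int_0^T(1+w)|AA'|=O(\kappa).
$$

Put $f=Eh+E\bar h$. By (12), the energy of $\widehat{Eh}$ outside a $\delta$-disc about $\omega n$ is $O(\kappa/\delta^2)$. The same holds for $\bar h$ at $-\omega n$, so $\|f\|_2^2=2\|Eh\|_2^2+o(1)$.

By (15), the measure $\kappa^{-1}q|\widehat{Eh}|^2$ concentrates on the horizontal and vertical lines through $\omega n$, and it gives mass $O(\delta)+o(1)$ to any $\delta$-disc. The corresponding cross for $\bar h$ meets this one in only two points. Cauchy–Schwarz and (a) then give $Q(f)=2Q(Eh)+o(\kappa)$. The disc estimate at the origin gives $|\hat f(0)|^2=o(\kappa)$.

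In the basis $(n,n^\perp)$, the diagonal entries of $\mathbf J$ are $\|f\|_2^2-Q(f)$ and $Q(f)-|\hat f(0)|^2$. The off-diagonal entry is bounded by $\sum\sqrt q\,|\hat f|^2$. The $\delta$-discs about $\pm\omega n$ contribute at most $C\sqrt{\delta\kappa}+o(\sqrt\kappa)$ to this sum, and the rest contributes $O(\kappa/\delta^2)$. The entry is thus $o(\sqrt\kappa)$, so $\lambda_{\min}(\mathbf J)=Q(f)+o(\kappa)$. Now apply (2). ∎

## Appendix B: Proof of Lemma 4

The solutions $H$ form a closed subspace $\mathcal M$ of $L^2(0,\infty)$ that is invariant under left shifts. Its orthogonal complement contains $e^{-y}-\bar b*e^{-y}$, whose Laplace transform has no zeros.

The Beurling–Lax theorem [12] says that the Laplace transform maps any nonzero, closed, right-shift invariant subspace onto $\Theta\mathcal H^2$. Here $\mathcal H^2$ is the Hardy space of the right half-plane and $\Theta$ is an inner function. Applied to $\mathcal M^\perp$, it yields a $\Theta$ without zeros.

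For $p>0$, the functional $H\mapsto\mathcal LH(p)$ on $\mathcal M$ has squared norm $(1-|\Theta(p)|^2)/(2p)$. The equation for $H$ gives $|H(y)|\le\sqrt\sigma\|H\|_2$, so this squared norm is at most $\sigma/p^2$. Hence $-p\log|\Theta(p)|\le\sigma+o(1)$ as $p\to\infty$. The Herglotz representation of the nonnegative harmonic function $-\log|\Theta|$ now shows that, up to a unimodular constant,

$$
\Theta(p)=\exp\Big(-\sigma_0\int\frac{d\nu(\omega)}{p-i\omega}\Big),
$$

where $0\le\sigma_0\le\sigma$ and $\nu$ is a probability measure.

Fix $Y>0$ and let $g(s)=\int e^{-i\omega s}d\nu(\omega)$. For $v\in L^2(0,Y)$ define

$$
(Vv)(y)=\int_y^Yg(s-y)v(s)\,ds,\qquad(\Psi_yv)(\omega)=\int_y^Ye^{-i\omega(s-y)}v(s)\,ds .
$$

Expanding $\Theta$ as an exponential series shows that the adjoint of multiplication by $\Theta$ acts on $L^2(0,Y)$ as $e^{-\sigma_0V}$. This adjoint is a contraction that annihilates $\mathcal M$.

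We have $Vv(y)=\int\Psi_yv\,d\nu$ and $\|\Psi_yv\|^2_{L^2(\nu)}=2\operatorname{Re}\int_y^Y(Vv)\bar v$. With Jensen's inequality, these give

$$
\|\Psi_0v\|^2=2\operatorname{Re}\langle Vv,v\rangle,\qquad\|Vv\|_2^2\le2\operatorname{Re}\langle yVv,v\rangle. \tag{16}
$$

Take $v_r=e^{-rV}(1_{[0,Y]}H)$ and $\phi(r)=\Psi_0v_r$. Then $\|v_{\sigma_0}\|_2\le\|1_{(Y,\infty)}H\|_2=:\varepsilon_Y$. Applying (16) to $v_r$ and to $Vv_r$ yields

$$
\|\phi\|^2=-\partial_r\|v_r\|_2^2,\qquad\|\phi'\|^2=-\partial_r\|Vv_r\|_2^2,\qquad\|Vv_r\|_2^2\le-\partial_r\langle yv_r,v_r\rangle .
$$

Integrating, with one integration by parts, we find

$$
\int_0^{\sigma_0}\|\phi\|^2dr\ge\|H\|_2^2-2\varepsilon_Y^2,\qquad\int_{\sigma_0}^\infty\|\phi\|^2dr\le\varepsilon_Y^2,\qquad\int_0^\infty r\|\phi'\|^2dr\le\int_0^\infty y|H|^2dy .
$$

The first Dirichlet eigenvalue of a disc of radius $\sqrt R$ is $z_0^2/R$. Taking $r$ to be the squared radius, this means that

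$$
\int_0^Rr\|\varphi'\|^2dr\ge\frac{z_0^2}{4R}\int_0^R\|\varphi\|^2dr\qquad\text{whenever }\varphi(R)=0,
$$

also for functions with values in a Hilbert space. Let $R>\sigma_0$. Apply this to $\phi$ times the cutoff that equals one up to $\sigma_0$ and decreases linearly to zero at $R$. We obtain

$$
\frac{z_0}{2\sqrt R}\big(\|H\|_2^2-2\varepsilon_Y^2\big)_+^{1/2}\le\Big(\int_0^\infty y|H|^2dy\Big)^{1/2}+\frac{\sqrt R}{R-\sigma_0}\,\varepsilon_Y .
$$

Let $Y\to\infty$ and then $R\downarrow\sigma_0$. ∎

## Appendix C: Proof of Lemma 5

**Step 1: translations are nearly unitary.** This step uses only $\kappa\to0$. Put $S=\tau_{n_1}$. Then $S^*S-I=W_+-W_-$, where $W_+$ and $W_-$ represent the energy in columns $N$ and $0$. Both $\log\det(I+W_+)$ and $-\log\det(I-W_-)$ are at most $\kappa$, so $\operatorname{tr}W_\pm=O(\kappa)$.

Since $S^{-1}$ is upper triangular, the strictly lower part of $S^*-S^{-1}=(W_+-W_-)S^{-1}$ is $(S-\Lambda_{n_1})^*$. Hence $\|S-\Lambda_{n_1}\|_F=O(\kappa)$.

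Let $Dh=h'$. The spectrum of $S$ lies on the fixed arc $|\arg z|\le2\pi\lambda_h<\pi$, and $n_1D=\log S$. Cauchy's formula on a fixed contour around this arc, together with the resolvent identity, gives the first estimate below. Duhamel's formula then gives the second:

$$
\|D-2\pi i\Omega\|_F\le C\kappa,\qquad\|\tau_y-\Lambda_y\|_F\le e^{C\kappa|y|}-1. \tag{17}
$$

With Lemma 1 this implies

$$
\|\Delta_j\|_F^2\le4\kappa+o(\kappa). \tag{18}
$$

Identify $w$ with the measure $w(y)\,dy$. Then $\|h\|_w^2=\int_{[0,1]^2}\|\tau_{n\cdot s}h\|^2ds$. Using $\log\det G\le\operatorname{tr}G-d$ and $\|\tau_y\|_F^2-d=\|\tau_y-\Lambda_y\|_F^2$, we obtain

$$
\int w|h|^2\le(1+O(\kappa))\|h\|^2,\qquad\Phi(w)\le\Phi+O(\kappa^2). \tag{19}
$$

**Step 2: a prediction filter.** Fix $\varepsilon\in(0,1/2)$. Let $L=\lfloor2(1-2\varepsilon)T\rfloor$ and $v=\frac{\varepsilon T}2\sum_{l=0}^{L-1}\delta_{l/2}$. The average of the translates of $v$ by $\varepsilon T+[0,1/2]$ is dominated by $w$. Concavity therefore gives $\Phi(v)\le\Phi(w)$.

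Now $\Phi(v)$ is the log-determinant of the covariance of $L$ consecutive terms of $\sqrt{\varepsilon T/2}\,u(l/2)$ plus independent unit white noise. Let $\theta(z)=1-\sum_{l=1}^{L-1}a_lz^l$ be the optimal prediction error filter of this sequence. It is real and has no zeros in the unit disc [11, §11.4]. Prediction variances decrease with the order, and their product is the determinant. Hence

$$
\sum_la_l^2+\frac{\varepsilon T}2\int|\theta(e^{\pi i\lambda})|^2d\mu(\lambda)\le e^{\Phi(v)/L}-1\le(\sigma+o(1))\kappa,
\qquad\sigma=\frac1{2(1-2\varepsilon)(n_1^\circ+n_2^\circ)} . \tag{20}
$$

Since $1/T=o(\kappa)$, Cauchy–Schwarz gives, for all $h\in\mathcal K$, all $y$ and either sign,

$$
\Big|h(y)-\sum_la_lh(y\pm l/2)\Big|\le o(\kappa)\,\|h\| . \tag{21}
$$

Take $\varepsilon=1/3$ for the moment. For $y\in[1/\kappa,T-1/\kappa]$, choose the sign that points toward the middle of the interval. All points used then lie where $w\ge1/\kappa$. By (13), (17) and (19), $\sum_l|h(y\pm l/2)|^2\le C\kappa\|h\|^2$. So (20) and (21) give $|h(y)|\le C\kappa\|h\|$. Translating by at most $2/\kappa$ with (17) extends this to

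$$
|h(y)|\le C\kappa\|h\|,\qquad-1/\kappa\le y\le T+1/\kappa . \tag{22}
$$

**Step 3: localization in frequency.** For $m\le1/\kappa$, the sequence $(Z_2^m\Delta_1-\Delta_1\tau_{mn_2})h$ has at most $m$ nonzero entries. Each is a combination of four point values covered by (22). With (17) and (18), this gives

$$
\|Z_2^m\Delta_1-\Delta_1\Lambda_{mn_2}\|_F^2\le Cm\kappa^2+C\kappa(m\kappa)^2\le Cm\kappa^2 . \tag{23}
$$

For larger $m$ the final bound follows from (18) alone. Fix a large $M$. By (9),

$$
\sum_k\ \sum_{|\xi_2-n_2\omega_k|_{\mathbb T}\ge M\kappa}|\widehat{\Delta_1e_k}(\xi_2)|^2\le C\kappa/M ,
$$

and symmetrically for $\Delta_2$. In this step $C$ does not depend on $M$.

The operator $\mathbf Q$ is represented by the Gram matrix of the vectors $F_k=\sqrt q\,\widehat{Ee_k}$. Apply (12) to each $e_k$ with $\omega=\omega_k$. By (17), the remainders have total energy $O(\kappa^2)$. We can therefore split $F_k=F_k^1+F_k^2+F_k^3$ as follows.

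- $F_k^1$ is supported on the strip $|\xi_2-n_2\omega_k|_{\mathbb T}<M\kappa$, and $|F_k^1|^2\le N^{-1}\rho_{\omega_k}|\widehat{\Delta_1e_k}(\xi_2)|^2$.
- $F_k^2$ has the symmetric properties.
- $\sum_k\|F_k^3\|_2^2\le C\kappa/M+o(\kappa)$.

Each strip is $O(M\kappa N)$ grid points wide. So $|\langle F_k^1,F_l^2\rangle|\le CM\kappa\|\Delta_1e_k\|_2\|\Delta_2e_l\|_2$, and these cross terms form a matrix of norm $o(\kappa)$. If $n_2^\circ=0$, then (11) gives $\sum_k\|F_k^1\|_2^2=o(\kappa)$, and we absorb $F_k^1$ into $F_k^3$. The remaining parallel strips are disjoint when $|\omega_k-\omega_l|>CM\kappa$.

Thus $\mathbf Q$ is within $C\kappa/\sqrt M+o(\kappa)$ in norm of a matrix $\mathbf Q'$ with $\|\mathbf Q'\|_F\le C\kappa$, whose entries vanish for $|\omega_k-\omega_l|>CM\kappa$.

Partition the frequency axis into intervals of length $M^2\kappa$, with a uniformly random offset. Each nonzero entry of $\mathbf Q'$ falls outside the resulting diagonal blocks with probability at most $C/M$. For some offset, these entries therefore have Frobenius norm at most $C\kappa/\sqrt M$. It follows that there is a unit vector $h$ in a single block with

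$$
\|\mathbf Q\|\le Q(Eh)+C\kappa/\sqrt M+o(\kappa). \tag{24}
$$

Let $\omega$ be one of the frequencies of that block. For fixed $M$, (17) gives $\|(D-2\pi i\omega)h\|=O(\kappa)$. By (19) and (22), $h=e^{2\pi i\omega y}A$ is a wave packet. If $n_2^\circ=0$, then (18) and Lemma 3(b) give $Q(Eh)=o(\kappa)$, and letting $M\to\infty$ finishes the proof. We therefore assume $n_2^\circ>0$.

**Step 4: the limit at a corner.** By (10) and the Arzelà–Ascoli theorem, along a subsequence the functions $\kappa^{-1}A(y/\kappa)$ and $\kappa^{-1}A(T-y/\kappa)$ converge locally uniformly on $[0,\infty)$ to limits $H_0$ and $H_1$. By (14), (19) and Fatou's lemma,

$$
\kappa^{-1}\int_0^T|A|^2\to\|H_0\|_2^2+\|H_1\|_2^2,\qquad\int_0^\infty y\big(|H_0|^2+|H_1|^2\big)dy\le n_1^\circ n_2^\circ. \tag{25}
$$

Now take the filter of Step 2 with an arbitrary $\varepsilon$. Let $b_N$ equal $(2/\kappa)a_le^{\pi i\omega l}$ on $(\kappa(l-1)/2,\,\kappa l/2]$ for $1\le l<L$, and zero elsewhere. By (20), a subsequence converges weakly in $L^2$ to some $b$. We check the three hypotheses of Lemma 4.

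For the norm bound, let $\varphi$ be smooth with compact support. Since $e^{2\pi i\omega}$ stays away from $1$, summation by parts gives

$$
\kappa\sum_l\big[\operatorname{Re}\big(e^{\pi i\omega l}\varphi(\kappa l/2)\big)\big]^2\to\|\varphi\|_2^2 .
$$

The $a_l$ are real, so Cauchy–Schwarz and (20) yield $|\operatorname{Re}\int b\varphi|^2\le\sigma\|\varphi\|_2^2$. Hence $\|b\|_2^2\le\sigma$.

Next, the zero-free functions $\theta(e^{\pi i\omega-\kappa p/2})$ converge to $1-\mathcal Lb(p)$, locally uniformly in $\operatorname{Re}p>0$. The limit tends to one as $p\to+\infty$, so by Hurwitz's theorem it has no zeros.

Finally, apply (21) at $y/\kappa$ with the plus sign, and divide by $\kappa$. The terms with $\kappa l/2>Y$ involve only points of $[Y/\kappa,T-Y/\kappa]$. By (13), (14) and (20), they contribute $O(Y^{-1/2})+o(1)$. Passing to the limit gives $H_0(y)=\int b(s)H_0(y+s)\,ds$. The minus sign gives the same equation for $H_1$, with $\bar b$ in place of $b$.

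Lemma 3(b), Lemma 4 and (25) now show that

$$
\limsup \frac{Q(Eh)}\kappa\le\frac{4\sigma}{z_0^2}\lim\gamma\le\frac{2\Gamma}{(1-2\varepsilon)z_0^2}.
$$

Let $\varepsilon\to0$, and then let $M\to\infty$ in (24). ∎

## Appendix D: The lower bound in Theorem 2

Fix $n$ with $n_1\ge n_2>0$, a frequency $\omega\in(\lambda_l,\lambda_h)$, and a small $\alpha>0$. For $0\le y\le T$ put

$$
\vartheta(y)=\alpha+2(\pi-\alpha)\frac yT,\qquad x(y)=\frac{2\cos^2(\vartheta(y)/2)}{\cos^2(\alpha/2)}-1\in[-1,1].
$$

The function $x$ is symmetric about $T/2$ and equals $1$ only at the endpoints. Also $x'(0)=-c_\alpha/T$, where $c_\alpha=4(\pi-\alpha)\tan(\alpha/2)$. Choose integers $m$ with

$$
m^2\sim(1+\alpha)\frac{z_0^2\,T\eta}{4\gamma c_\alpha}, \tag{26}
$$

and put $\kappa=m^2/N$. Then $\kappa\to0$ and $\kappa N\to\infty$.

**An envelope that causes a false alarm.** Let $\mathsf P_m$ be the Legendre polynomial, let $x_*$ be its largest zero, and put $p(x)=\mathsf P_m(x)/(x-x_*)$. We use the following classical facts [11]:

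- $|\mathsf P_m|\le1$ on $[-1,1]$, and $\mathsf P_m\to0$ in the interior;
- $1-x_*\sim z_0^2/(2m^2)$;
- the Gauss quadrature weight at $x_*$ is $2/[(1-x_*^2)\mathsf P_m'(x_*)^2]$.

Since $p$ vanishes at all other nodes, Gauss quadrature gives

$$
\int_{-1}^1p^2dx=\frac2{1-x_*^2}\sim\frac{2m^2}{z_0^2},\qquad\int_{-1}^1(1-x)p^2dx=\frac2{1+x_*}\to1 .
$$

Let $A(y)=p(x(y))/N$. On any range where $x$ stays away from $1$, the polynomial $p$ is bounded and tends to zero almost everywhere, so that range is negligible. Changing variables near the two endpoints gives

$$
\int_0^T|A|^2\sim\frac{4Tm^2}{N^2c_\alpha z_0^2},\qquad\int w|A|^2\sim\frac{2T^2}{N^2n_1n_2c_\alpha^2}. \tag{27}
$$

Markov's polynomial inequality gives $|p|\le m^2$ and $|p'|\le m^4$ on $[-1,1]$, and $|p'|\le Cm^2$ on $[-1,0]$. Bernstein's inequality $|\mathsf P_m'|\le m/\sqrt{1-x^2}$ gives $|p'|\le C\min\{m^4,\,m(1-x)^{-3/2}\}$ on $[0,1]$. Hence $\int_{-1}^1(1-x)p'^2dx\le Cm^4$. Since $w\le CN(1-x)$ and $|x'|\le C/N$, all of (10) holds.

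By Lemma 3, (26) and (27), the patch sampled from $\operatorname{Re}(e^{2\pi i\omega y}A)$ has

$$
U_2\sim\frac{4\gamma c_\alpha m^2}{z_0^2T}\sim(1+\alpha)\eta .
$$

Write $p(x(y))=\sum_{|l|\le m}c_le^{il\vartheta(y)}$. Changing every $c_l$ by at most $m^{-2}$ changes $A$ by $O(1/(mN))$ and $A'$ by $O(N^{-2})$. This preserves (10) and (27). So for large $N$, every such perturbation still has $U_2\ge\eta$.

**Its probability.** Let $s_l=\max\{1,|c_l|\}$, and let $\zeta_l$ be independent standard circular complex Gaussian variables. The process

$$
u(y)=\operatorname{Re}\sum_{|l|\le m}s_l\zeta_l\,e^{il\vartheta(y)+2\pi i\omega y}
$$

is stationary and Gaussian. Its frequencies are $\pm(\omega+O(m/N))$, which eventually lie in the band. Since $P(|s_l\zeta_l-c_l|\le m^{-2})\ge e^{-4}m^{-4}s_l^{-2}$, we have

$$
-\log P_N(\eta)\le2\sum_l\log s_l+O(m\log m).
$$

It remains to bound the coefficients. As a polynomial in $v=\cos(\vartheta/2)/\cos(\alpha/2)$, the function $p$ has degree at most $2m$ and is bounded by $m^2$ on $[-1,1]$. If $|\operatorname{Im}\vartheta|=\beta$, then $v$ lies within the ellipse with foci $\pm1$ and semi-major axis

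$$
\cosh\big(r(\beta)/2\big):=\frac{\cosh(\beta/2)}{\cos(\alpha/2)} .
$$

Bernstein's growth inequality bounds $|p|$ there by $m^2e^{mr(\beta)}$. Shifting the contour in the formula for $c_l$ gives

$$
|c_l|\le m^2e^{mF_\alpha(l/m)},\qquad F_\alpha(s)=\inf_{\beta\ge0}\big(r(\beta)-|s|\beta\big).
$$

On $[-1,1]$, the function $F_\alpha$ is nonnegative, monotone in $|s|$, and at most $r(0)=O(\alpha)$. For $|s|<1$, the choice $\beta=\alpha|s|/\sqrt{1-s^2}$ gives $\limsup_{\alpha\to0}F_\alpha(s)/\alpha\le\sqrt{1-s^2}$. Therefore

$$
\limsup_{m\to\infty}\frac2{m^2}\sum_l\log s_l\le2\int_{-1}^1F_\alpha(s)\,ds\le\pi\alpha\,(1+o_\alpha(1)).
$$

Insert (26) and let $\alpha\to0$, noting that $c_\alpha\sim2\pi\alpha$. We obtain

$$
\limsup\frac{-\log P_N(\eta)}{N\eta}\le\frac{z_0^2(n_1+n_2)}{8\gamma}.
$$

By continuity, $\gamma/(n_1+n_2)$ can be taken arbitrarily close to $\Gamma$. ∎

## Appendix E: Proof of Theorem 3

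Choose $\Phi=t-1$, so that $\kappa=(t-1)/N$. Step 1 of Appendix C applies. By (17), the translations $\tau_y$ are uniformly bounded for $y=O(N)$, so all point evaluations in that range have comparable norms. Their squared norms over $B$ sum to $\|E\|_F^2=\operatorname{tr}(I-G_{v_B}^{-1})\le\Phi$. This proves (22), and hence (23), in the present regime.

We now repeat the proof of Lemma 3(a), summed over the basis. The remainders in (12) are controlled by (17), and (23) with $m=1$ gives the concentration needed for (11). With (18), this yields

$$
\operatorname{tr}\mathbf Q=\sum_{k}\sum_{j=1}^2g_j(\omega_k,n)\|\Delta_je_k\|_2^2+o(\kappa)\le(K_++o(1))\,\kappa/2 .
$$

The first claim follows as in the proof of Theorem 1.

For the second claim, choose $\omega\in(\lambda_l,\lambda_h)$ and $n_1>n_2>0$ with $8(g_1+g_2)>c$. Move $\omega n$ by $O(1/N)$ so that both $N\omega n_j$ lie in $\mathbb Z+1/2$. For $A=e^{i\phi}/N$ and $\kappa=1/N$, we then have $\|\Delta_jh\|_2^2=4/N$ and $\int w|A|^2=1$. Lemma 3(a) and (c) give $NU_2=8(g_1+g_2)+o(1)$, uniformly in $\phi$. For large $N$, a Gaussian plane wave with this frequency and direction is therefore rejected almost surely. ∎

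## Appendix F: Proof of Theorem 4

By symmetry we may take $n_1,n_2>0$. Choose $\lambda_0$ and $b>0$ with $[\lambda_0-b,\lambda_0+b]\subset[\lambda_l,\lambda_h]$. With independent uniform phases $\phi_1,\phi_2$, let

$$
u_M(y)=\cos^{2M}(\phi_1+\pi by/M)\,\cos(2\pi\lambda_0y+\phi_2).
$$

This process is bounded, zero-mean, strictly stationary and bandpass. For fixed $N$, its patch divided by $\cos^{2M}\phi_1$ converges almost surely, as $M\to\infty$, to

$$
f(x)=e^{-\beta n\cdot x}\cos(2\pi\lambda_0\,n\cdot x+\phi_2),\qquad\beta=2\pi b\tan\phi_1 .
$$

Rotating a real patch by $180^\circ$ and rescaling it leaves $U_2$ unchanged, and the phase remains uniform. So we may replace $\beta$ by $|\beta|$ without changing the law of $U_2$.

Then $f$ is almost surely nonzero and summable on the infinite quadrant, so its Fourier series $F$ is continuous and not identically zero. As $N\to\infty$,

$$
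\mathbf J\to\int_{[-1/2,1/2]^2}\frac{\xi\xi^T}{|\xi|^2}\,|F(\xi)|^2d\xi ,
$$

which is positive definite. By (2), $U_2(f)$ converges almost surely to a positive limit, so $P(U_2(f)>\eta_N)\to1$.

By continuity of $U_2$, for each $N$ we can choose $M$ so large that the corresponding probability for $u_M$ is at least $P(U_2(f)>\eta_N)-1/N$. The argument is unchanged when $n$ is an independent uniform direction. ∎
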